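\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The Finite Horizon Optimal Switching Problem with Free Loops:\\
Necessary and Sufficient Conditions for Existence and Uniqueness of the Viscosity Solution}
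\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the system of $m$ variational inequalities with inter-connected obstacles of optimal switching, for continuous switching costs of either sign whose sum along a loop of modes may vanish. Let $\Lambda$ be the set of points where this happens. We prove that a continuous viscosity solution of polynomial growth exists if and only if a Mokobodzki-type condition holds, and that it is then unique if and only if the underlying diffusion visits $\Lambda$ at most countably often. For a non-degenerate diffusion these equivalences require nothing of $\Lambda$. For a degenerate one we assume that the part of $\Lambda$ where the diffusion does not regularize is visited at most countably often. Examples show that both equivalences can fail without this assumption.
\end{abstract}

\noindent{\bf AMS Classification subjects}: 49L25; 60G40; 60H30; 60J45; 93E20.
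\medskip

\noindent{\bf Keywords}: Switching; Free loops; Signed switching costs; Reflected backward stochastic differential equations; Semipolar sets; Viscosity solutions; Variational inequalities.

\section{Introduction}

The subject of this paper is the system, indexed by $i\in\cI=\{1,\dots,m\}$,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\min\Big\{v_i-\max\limits_{j\ne i}(v_j-g_{ij}),\ -\partial_tv_i-\mathcal Av_i-f_i(t,x,v,\sigma^*D_xv_i)\Big\}=0
\quad\text{in }(0,T)\times\R^k,\\[2mm]
v_i(T,x)=h_i(x),
\end{array}\right.
\end{equation}
where $v=(v_1,\dots,v_m)$ and $\mathcal A$ generates a possibly degenerate diffusion $X$ with volatility $\sigma$.

When $f_i=\psi_i(t,x)$, this is the dynamic programming equation of a switching problem. Think of a power plant with $m$ operating modes, facing prices $X$. It earns $\psi_i$ per unit of time in mode $i$ and pays $g_{ij}$ to pass from $i$ to $j$. A subsidy can make $g_{ij}$ negative. At certain dates or price levels it may also be possible to leave a mode and return to it at no net cost. We then speak of a \emph{free loop}, and we denote by $\Lambda$ the set of points $(t,x)$ at which there is one.

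After the works of Tang and Yong \cite{TY} and Djehiche, Hamad\`ene and Popier \cite{DHP}, El Asri and Hamad\`ene \cite{EH} proved that \eqref{sys} has a unique continuous viscosity solution of polynomial growth when $f_i=\psi_i(t,x)$, $h=0$ and $g_{ij}(t,x)\ge\alpha>0$. Hamad\`ene and Morlais \cite{HM} replaced the last condition by $g_{ij}\ge0$ and $\Lambda=\emptyset$, and allowed nonlinear drivers with a monotonicity property. Hamad\`ene, Mnif and Neffati \cite{HMN} removed the monotonicity; see \cite{HMN2} for non-local operators. Signed costs are considered, under various structural conditions, in \cite{EF,LNO,Ma,BCR}. In particular, Lundstr\"om, Nystr\"om and Olofsson \cite{LNO} prove uniqueness when $\Lambda=\emptyset$. They obtain existence from families of barriers attaining the terminal data, which they construct for $C^{1,2}$ costs satisfying the triangle inequality. Klimsiak \cite{Kl} constructs solutions in a weak sense from sub- and supersolutions.

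Much less is known about continuous solutions when $\Lambda\neq\emptyset$. The closest work we know is that of Aleksanyan \cite{Al}, on the elliptic problem with two modes, the Laplacian and $C^{2,\alpha}$ costs. She constructs the minimal solution, characterizes it by an additional equation and studies its regularity. She also presents an example of D.~Gomes in which the loop is free everywhere and there are infinitely many solutions.

Our aim is to determine how large $\Lambda$ may be, and which signed costs are admissible. Call a set \emph{semipolar} if $(s,X_s)$ almost surely visits it at most countably often, whatever the starting point. Suppose that the part of $\Lambda$ on which $\sigma\sigma^*$ is singular is semipolar (the weaker condition (S) below is enough). For Lipschitz drivers without monotonicity, and within the class of continuous functions of polynomial growth, we prove the following.
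\begin{itemize}
\item[$(i)$] \emph{System \eqref{sys} has a solution if and only if the costs satisfy condition {\rm(M)} below} (Theorem \ref{exist}). This condition involves neither $f$ nor $h$, and it always holds when $g_{ij}\geq0$.
\item[$(ii)$] \emph{The solution is then unique if and only if $\Lambda$ is semipolar. Otherwise there are infinitely many solutions} (Theorem \ref{uniq}).
\end{itemize}
For an arbitrary degenerate diffusion, the hypotheses ``$\Lambda=\emptyset$'' and ``$g_{ij}\ge0$'' of \cite{HM,HMN} are thus weakened to ``$\Lambda$ is semipolar'' and to the necessary condition (M). For a non-degenerate diffusion, $(i)$ and $(ii)$ decide existence and uniqueness for all continuous costs of polynomial growth. For instance, with Brownian motion in $\R^k$, two modes and $g_{12}=g_{21}=|x|$, a solution always exists and it is unique exactly when $k\ge2$. We also show that if $\alpha=0$ is allowed in the setting of \cite{EH}, there may be no continuous solution at all. We give no criterion when (S) fails, and we do not treat non-local or mode-dependent operators.

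The plan is as follows. Section 2 contains the assumptions and definitions. Section 3 describes the switching problem and its system of reflected BSDEs, and proves a maximum principle based on Tanaka's formula. In Section 4 we approximate \eqref{sys} by systems without free loops, obtain a common modulus of continuity for their reflecting processes by erasing loops from optimal strategies, and deduce existence. Section 5 proves the uniqueness criterion and ends with examples and consequences.

\section{Assumptions and statement of the problem}

Fix $T>0$ and integers $k,d\ge1$, $m\ge2$. Put $Q=[0,T]\times\R^k$ and let $\cC$ be the space of continuous real functions on $Q$ with polynomial growth in $x$. For $y\in\R^m$ we write $|y|=\max_i|y_i|$. The following hypotheses are always in force. They are those of \cite{HMN}, with the sign condition and the loop condition on the costs deleted.
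\begin{itemize}
\item[(H1)] $b:Q\to\R^k$ and $\sigma:Q\to\R^{k\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.
\item[(H2)] Each $f_i:Q\times\R^m\times\R^d\to\R$ is continuous in $(t,x)$ uniformly in $(y,z)$, $f_i(\cdot,\cdot,0,0)\in\cC$, and
$|f_i(t,x,y,z)-f_i(t,x,y',z')|\le L(|y-y'|+|z-z'|)$.
\item[(H3)] $g_{ij}\in\cC$ for $i\ne j$. The $h_i$ are continuous with polynomial growth, and $h_i\ge h_j-g_{ij}(T,\cdot)$.
\end{itemize}
We use the notation
\[
\cL=\partial_t+\mathcal A=\partial_t+\tfrac12{\rm Tr}[\sigma\sigma^*D^2_{xx}]+\langle b,D_x\rangle,\qquad
\cM_iv=\max_{j\ne i}(v_j-g_{ij}).
\]

\begin{defi}
A \emph{solution} of \eqref{sys} is a function $v\in\cC^m$ such that $v(T,\cdot)=h$, $v_i\ge\cM_iv$ on $Q$ for all $i$, and the following holds for $i\in\cI$, $(t,x)\in(0,T)\times\R^k$ and $\chi\in C^{1,2}$. The number
\[
-\cL\chi(t,x)-f_i\big(t,x,v(t,x),\sigma^*D_x\chi(t,x)\big)
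\]
is $\ge0$ if $v_i-\chi$ has a local minimum at $(t,x)$. It is $\le0$ if $v_i-\chi$ has a local maximum at $(t,x)$ and $v_i(t,x)>\cM_iv(t,x)$.
\end{defi}
This is the usual notion of a continuous viscosity solution \cite{CIL,EH}.

A \emph{loop} is a sequence $\ell=(i_1,\dots,i_N)$ of $N\ge2$ distinct modes. Its cost is $g_\ell=g_{i_1i_2}+\dots+g_{i_Ni_1}$. We define the closed set
\[
\Lambda=\{(t,x)\in Q:\ g_\ell(t,x)=0\text{ for some loop }\ell\}.
\]

Let $B$ be a $d$-dimensional Brownian motion with completed natural filtration $(\cF_s)_{s\le T}$. For $(t,x)\in Q$ let
\[
X^{tx}_s=x+\int_t^{s\vee t}b(r,X^{tx}_r)\,dr+\int_t^{s\vee t}\sigma(r,X^{tx}_r)\,dB_r,\qquad
\xi^{tx}_s=(s\vee t,X^{tx}_s),\qquad 0\le s\le T.
\]
We recall (see \cite{RY} or \cite[Proposition 2]{EH}) that for $p\geq2$
\begin{equation}\label{mom}
E\sup_{s\le T}|X^{tx}_s|^p\le C_p(1+|x|)^p,\qquad
\lim_{(t',x')\to(t,x)}E\sup_{s\le T}|\xi^{t'x'}_s-\xi^{tx}_s|^2=0 .
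\end{equation}
In particular the laws of $\xi^{tx}$, for $t\le T$ and $|x|\le R$, form a tight family.

\begin{defi}
$(a)$ A closed set $\Gamma\subset Q$ is \emph{semipolar} if, for every $(t,x)\in Q$, the set $\{s\in[t,T]:(s,X^{tx}_s)\in\Gamma\}$ is almost surely at most countable.

$(b)$ A point $(t_0,x_0)$ with $t_0<T$ is \emph{smoothing} if, for every $r\in(t_0,T]$, the law of $X^{tx}_r$ converges in total variation to that of $X^{t_0x_0}_r$ as $(t,x)\to(t_0,x_0)$. We denote by $\cO$ the interior, relative to $Q$, of the set of smoothing points.
\end{defi}
The word ``semipolar'' is borrowed from potential theory, but only property $(a)$ will be used. The paths with uncountably many visits form an analytic set (see the proof of Lemma \ref{pot}), so this property depends only on the laws of the $X^{tx}$.

The two conditions below are assumed only where we say so.
\begin{itemize}
\item[(S)] The set $\Lambda\setminus\cO$ is semipolar.
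\item[(M)] There are $w\in\cC^m$ and $\kappa\ge1$ such that, for each $i$, $w_i\ge\cM_iw$ on $Q$ and
\[
-\cL w_i+\kappa|\sigma^*D_xw_i|+\kappa(1+|x|)^\kappa\ge0\quad\text{in the viscosity sense in }(0,T)\times\R^k.
\]
\end{itemize}

\begin{rem}
Condition (M) is an analogue of Mokobodzki's condition for two reflecting barriers (cf.\ \cite{CK}). Summing $w_i-w_j+g_{ij}\ge0$ along a loop shows that it implies $g_\ell\ge0$. It holds with $w=0$ if the costs are non-negative. It holds with $w_1=0$ and $w_i=g_{1i}$ for $i\geq2$ if, as in \cite{LNO}, the loops have non-negative cost, the triangle inequality holds, and the costs are $C^{1,2}$ with derivatives of polynomial growth.
\end{rem}

\begin{rem}\label{remS}
Condition (S) is automatic if $\Lambda$ is semipolar. Moreover $\cO$ contains every point with $t<T$ at which $\sigma\sigma^*$ is invertible. To see this, extend $b,\sigma$ to $t<0$ by their values at $t=0$. For continuous $\phi$ with $|\phi|\le1$, the function $P(t,x)=E\phi(X^{tx}_r)$ is a viscosity solution of $\cL P=0$ for $t<r$, and $|P|\le1$. Near the point in question, the Krylov--Safonov estimate \cite{KS,Wa} gives it a H\"older modulus independent of $\phi$. This is continuity in total variation.

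By Scheff\'e's lemma we also have $\cO=[0,T)\times\R^k$, and hence (S), whenever $X$ has a transition density which is continuous in the starting point $(t,x)$. This covers the hypoelliptic Kolmogorov diffusions.
\end{rem}

\section{The optimal $m$-states switching problem}

\subsection{Strategies and value}

A \emph{strategy} starting from mode $i$ at time $s$ consists of stopping times $s=\tau_0\le\tau_1\le\dots\le T$, with $\tau_l=T$ for large $l$ almost surely, and of $\cF_{\tau_l}$-measurable modes $a_l$ with $a_0=i$ and $a_l\ne a_{l-1}$. The current mode is $a(r)=a_l$ for $\tau_l<r\le\tau_{l+1}$, and $a(s)=i$. When $f_i=\psi_i(t,x)$, the value of the switching problem is
\begin{equation}\label{value}
V_i(t,x)=\sup E\Big[\int_t^T\psi_{a(r)}(\xi^{tx}_r)\,dr+h_{a(T)}(X^{tx}_T)-\sum_{l\ge1}g_{a_{l-1}a_l}(\xi^{tx}_{\tau_l})\ind_{\{\tau_l<T\}}\Big].
\end{equation}
The supremum is over the strategies starting from $i$ at time $t$ whose number of switches before $T$ is a bounded random variable. The expectation is then defined for costs of any sign.

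\subsection{The verification system}

Let $\cH^2$ be the space of progressive processes with $\|Z\|_{\cH^2}^2=E\int_0^T|Z_s|^2ds<\infty$. Let $\cS^2$ be the space of continuous adapted processes with $\|Y\|_{\cS^2}^2=E\sup_s|Y_s|^2<\infty$, and $\cK^2$ the set of non-decreasing $K\in\cS^2$ with $K_0=0$. The norm of $L^q(\Omega)$ is written $\|\cdot\|_q$.

Fix $(t,x)$ and write $\xi=\xi^{tx}$ and $\cM_iY_s=\max_{j\ne i}(Y^j_s-g_{ij}(\xi_s))$. The probabilistic counterpart of \eqref{sys} is to find $(Y^i,Z^i,K^i)\in\cS^2\times\cH^2\times\cK^2$, $i\in\cI$, with $Z^i=0$ and $K^i=0$ on $[0,t]$, such that
\begin{equation}\label{rbsde}
\left\{\begin{array}{l}
dY^i_s=-F^i_s\,ds-dK^i_s+Z^i_s\,dB_s,\qquad F^i_s:=\ind_{\{s\ge t\}}f_i(\xi_s,Y_s,Z^i_s),\\[1mm]
Y^i_T=h_i(X^{tx}_T),\qquad Y^i\ge\cM_iY,\qquad\int_0^T\ind_{\{Y^i_s>\cM_iY_s\}}\,dK^i_s=0 .
\end{array}\right.
\end{equation}
Note that $Y_t=Y_0$ is deterministic. Following a strategy which starts from $i$ at time $s\geq t$, we get for $r\in[s,T]$
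\begin{equation}\label{along}
Y^i_s=Y^{a(r)}_r+\int_s^r\big(F^{a(v)}_vdv+dK^{a(v)}_v-Z^{a(v)}_vdB_v\big)
+\sum_{l\ge1,\ \tau_l<r}\big(Y^{a_{l-1}}_{\tau_l}-Y^{a_l}_{\tau_l}\big).
\end{equation}
The next statement is the classical verification argument (cf.\ \cite{DHP,HT,HM}).

\begin{pro}\label{verif}
Let $(Y,Z,K)$ solve \eqref{rbsde}.
\begin{itemize}
\item[$(i)$] If $\Lambda=\emptyset$, then for all $s\in[t,T]$ and $i\in\cI$ there is a strategy for which, in \eqref{along}, the $dK$ term vanishes and the $l$-th term of the sum equals $-g_{a_{l-1}a_l}(\xi_{\tau_l})$.
\item[$(ii)$] If $f_j=\psi_j(t,x)$ for all $j$, then $Y^i_t\ge V_i(t,x)$, with equality when $\Lambda=\emptyset$.
\end{itemize}
\end{pro}
\begin{proof}
$(i)$ Let $\tau_{l+1}=\inf\{r\ge\tau_l:Y^{a_l}_r=\cM_{a_l}Y_r\}\wedge T$, and let $a_{l+1}$ be the least index attaining the maximum in $\cM_{a_l}Y_{\tau_{l+1}}$. Only the finiteness of the number of switches needs proof. Suppose that $\tau_l<T$ for all $l$ on some path, and let $\tau=\lim\tau_l$. By continuity, each transition $j\to j'$ used infinitely often satisfies $Y^j_\tau=Y^{j'}_\tau-g_{jj'}(\xi_\tau)$. These transitions contain a loop, so $\xi_\tau\in\Lambda$, which is impossible.

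$(ii)$ Take expectations in \eqref{along} with $s=t$, $r=T$. Each term of the sum is at least $-g_{a_{l-1}a_l}(\xi_{\tau_l})$, so $Y^i_t\ge V_i(t,x)$. If $\Lambda=\emptyset$, keep only the first $N$ switches of the strategy in $(i)$. The resulting expected profit is at least $Y^i_t-E[\ind_{\{\tau_N<T\}}\sum_jK^j_T]$, which tends to $Y^i_t$.
\end{proof}

We need two estimates for semimartingales. The first is standard.

\begin{lem}\label{energy}
Let $(Y,Z,K)\in\cS^2\times\cH^2\times\cK^2$ satisfy $dY=-F\,ds-dK+Z\,dB$, where $|F|\le\alpha+L|Z|$ and $\alpha\in\cH^2$. Then $\|Z\|_{\cH^2}+\|K_T\|_2\le C(\|Y\|_{\cS^2}+\|\alpha\|_{\cH^2})$, with $C=C(L,T)$.
\end{lem}
\begin{proof}
Denote the norms of $Y,\alpha,Z$ by $y,a,z$. The equation gives $\|K_T\|_2\le C(y+a+z)$. It\^o's formula for $Y^2$ gives $z^2\le y^2+Cy(a+z+\|K_T\|_2)$. Young's inequality concludes.
\end{proof}

The second is a maximum principle. Its point is that the reflection of a component counts only while that component is the selected maximizer.

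\begin{lem}\label{maxp}
Let $D^1,\dots,D^N\in\cS^2$ satisfy
\[
dD^i=-c^i\,ds-dR^i+dS^i+\eta^i\,dB,\qquad|c^i|\le\alpha+L|\eta^i|,
\]
with $R^i,S^i\in\cK^2$, $\eta^i,\alpha\in\cH^2$ and $\alpha\ge0$. Let $D=\max_iD^i$, and let $\iota$ be a predictable index process with $D^{\iota_s}_s=D_s$. Then for $1<q\le2$ and $s\le T$,
\[
\|D_s^+\|_q\le C\Big(\|D^+_T\|_q+\int_s^T\|\alpha_r\|_q\,dr+\sum_i\Big\|\int_0^T\ind_{\{\iota_r=i\}}\,dR^i_r\Big\|_q\Big),\qquad C=C(q,L,T).
\]
\end{lem}
\begin{proof}
The process $U=D-D^i$ is a non-negative continuous semimartingale. By Tanaka's formula for $U^+=U$, the process $\int\ind_{\{U=0\}}dU$ is half the local time of $U$ at $0$, so it is non-decreasing. Since $\{\iota=i\}\subset\{U=0\}$, the process $\int\ind_{\{\iota=i\}}d(D-D^i)$ is non-decreasing too. Summing over $i$ and writing $\eta=\eta^\iota$, we obtain
\[
D_s\le\Xi+\int_s^TL|\eta_r|\,dr-\int_s^T\eta_r\,dB_r,\qquad
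\Xi:=D_T^++\int_s^T\alpha_r\,dr+\sum_i\int_0^T\ind_{\{\iota_r=i\}}\,dR^i_r .
\]
Let $\theta=L\eta/|\eta|$ (with $\theta=0$ where $\eta=0$), and let $\mathcal E$ be the stochastic exponential of $\int\theta\,dB$. Under $\mathcal E_T\cdot P$, the process $\int\eta\,(dB-\theta\,dr)$ is a local martingale. It is a martingale because $E[\mathcal E_T(\int_0^T|\eta|^2dr)^{1/2}]<\infty$. As $|\theta|\le L$, H\"older's inequality gives
\[
D_s^+\le E[\mathcal E_T\mathcal E_s^{-1}\,\Xi\,|\cF_s]\le C\,E[\Xi^q|\cF_s]^{1/q}.
\]
Now take $L^q$ norms and use Minkowski's inequality.
\end{proof}

\begin{pro}\label{ubsde}
Let $(t,x)$ be such that $\{s\in[t,T]:\xi^{tx}_s\in\Lambda\}$ is almost surely at most countable. If $(Y,Z,K)$ and $(Y',Z',K')$ solve \eqref{rbsde}, then $Y=Y'$.
\end{pro}
\begin{proof}
Put $D^i=Y^i-Y'^i$. Let $\iota_s$ be the least maximizer of $i\mapsto D^i_s$ that satisfies $Y^i_s>\cM_iY_s$. If there is none, let $\iota_s$ be the least maximizer. This process is predictable.

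In the second case $\xi_s\in\Lambda$, by the chain argument of Ishii and Koike \cite{IK}. Indeed, each maximizer $i$ then satisfies $Y^i_s=Y^j_s-g_{ij}(\xi_s)$ for some $j\ne i$. Since $Y'^i_s\ge Y'^j_s-g_{ij}(\xi_s)$, the index $j$ is again a maximizer. Iterating produces a loop of zero cost.

The continuous process $K^i$ does not charge countable sets. Therefore
\[
\int_0^T\ind_{\{\iota_s=i\}}dK^i_s\le\int_0^T\ind_{\{Y^i_s>\cM_iY_s\}}dK^i_s+\int_t^T\ind_\Lambda(\xi_s)\,dK^i_s=0 .
\]
Apply Lemma \ref{maxp} with $R^i=K^i$, $S^i=K'^i$ and $\alpha=L|Y-Y'|$, and then exchange the two solutions. This gives $\|Y_s-Y'_s\|_2\le C\int_s^T\|Y_r-Y'_r\|_2\,dr$, and Gronwall's lemma concludes.
\end{proof}

\section{Existence of a solution of the system}

\subsection{Link with BSDEs reflected on one barrier}

We use the following two known theorems.

\begin{theo}[{\cite[Theorems 5.2, 8.5 and 8.6]{EK}}]\label{ek}
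Let $\phi(t,x,z)$ be a driver satisfying {\rm(H2)} and independent of $y$. Let $o\in\cC$, and let $\bar h\ge o(T,\cdot)$ be continuous with polynomial growth. The problem
\[
\min\{u-o,\,-\cL u-\phi(t,x,\sigma^*D_xu)\}=0,\qquad u(T,\cdot)=\bar h,
\]
has exactly one viscosity solution $u\in\cC$. For each $(t,x)$ there is $(Z,K)\in\cH^2\times\cK^2$, vanishing on $[0,t]$, such that $Y=u(\xi^{tx})$ satisfies
\[
dY_s=-\ind_{\{s\ge t\}}\phi(\xi^{tx}_s,Z_s)\,ds-dK_s+Z_s\,dB_s,\qquad\int_0^T(Y_s-o(\xi^{tx}_s))\,dK_s=0 .
\]
\end{theo}

\begin{theo}[\cite{HMN}]\label{hmn}
If $g_{ij}\ge0$ for all $i\ne j$ and $\Lambda=\emptyset$, then \eqref{sys} has a unique solution.
\end{theo}

\begin{pro}\label{rep}
Let $(t,x)\in Q$.
\begin{itemize}
\item[$(i)$] If $v$ solves \eqref{sys}, then $Y=v(\xi^{tx})$ is the first component of a solution of \eqref{rbsde}.
\item[$(ii)$] If $w$ and $\kappa$ are as in {\rm(M)}, then $W=w(\xi^{tx})$ satisfies, for some $(\zeta^i,A^i)\in\cH^2\times\cK^2$,
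\[
dW^i=-G^i\,ds-dA^i+\zeta^i\,dB,\qquad G^i_s=-\kappa\ind_{\{s\ge t\}}\big(|\zeta^i_s|+(1+|X^{tx}_s|)^\kappa\big).
\]
\end{itemize}
\end{pro}
\begin{proof}
The function $v_i$ solves the problem of Theorem \ref{ek} with obstacle $\cM_iv$ and driver $f_i(t,x,v(t,x),z)$. The function $w_i$ solves it with obstacle $w_i$ itself, terminal value $w_i(T,\cdot)$ and driver $-\kappa|z|-\kappa(1+|x|)^\kappa$.
\end{proof}

\subsection{The approximating systems}

In this subsection we assume (M). Choose smooth compactly supported functions $w^n:Q\to\R^m$ with $|w^n|\le|w|+1$ on $Q$ and $|w^n-w|\le1/n$ for $|x|\le n$. Set
\[
g^n_{ij}=\max\{g_{ij},\,w^n_j-w^n_i\}+\frac1n .
\]
These costs are continuous and have polynomial growth uniformly in $n$. Since $w_j-w_i\le g_{ij}$,
\begin{equation}\label{gn}
g^n_{ij}>g_{ij}\ \text{ on }Q,\qquad g^n_{ij}\le g_{ij}+3/n\ \text{ for }|x|\le n .
\end{equation}
In particular they have no free loop. Subtracting $w^n$ from the unknown (a device used with constant vectors in \cite{BCR}) turns the system with costs $g^n$ into the system with data
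\[
g^n_{ij}+w^n_i-w^n_j\ge\tfrac1n,\qquad f_i(t,x,y+w^n,z+\sigma^*D_xw^n_i)+\cL w^n_i,\qquad h_i-w^n_i(T,\cdot).
\]
These satisfy (H2) and (H3). By Theorem \ref{hmn}, system \eqref{sys} with costs $g^n$ therefore has a solution $u^n$.

Until the end of Section 4, $(Y,Z,K)$ and $F$ are the processes attached to $u^n$ and $(t,x)$ by Proposition \ref{rep}, and $W,G,A,\zeta$ are those attached to $w$.

\begin{pro}\label{bound}
There are constants $C_0$ and $p_0$, depending only on $T,m,b,\sigma,f,h$ and $\kappa$, with the following property. If $t\in[0,T]$ and $\beta\ge0$ are such that $|w(s,y)|\le\beta+\kappa(1+|y|)^\kappa$ on $[t,T]\times\R^k$, then
\begin{equation}\label{apriori}
|u^n(t,x)|\le C_0\big(\beta+(1+|x|)^{p_0}\big)\qquad\text{for all $n$ and $x$.}
\end{equation}
\end{pro}
The fact that $C_0$ and $p_0$ do not depend on the costs will be needed in Section 5.
\begin{proof}
By \eqref{mom} and Lemma \ref{energy}, the norms $\|W^i\|_{\cS^2}$, $\|\zeta^i\|_{\cH^2}$ and $\|G^i\|_{\cH^2}$ are at most $C(\beta+(1+|x|)^\kappa)$. Apply Lemma \ref{maxp} to the $2m$ processes $Y^i-W^i$ (for which $R=K^i$, $S=A^i$) and $-Y^i$ (for which $R=0$, $S=K^i$). Take for $\iota$ the least maximizer, and
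\[
\alpha=L|Y|+\sum_i\big(|f_i(\xi,0,0)|+|G^i|+L|\zeta^i|\big).
\]
When $Y^i-W^i$ is maximal, $Y^i-Y^j\ge W^i-W^j\ge-g_{ij}(\xi)>-g^n_{ij}(\xi)$ for all $j\ne i$. So $dK^i$ does not charge these times, and the last term in Lemma \ref{maxp} vanishes. Since $|Y|\le D^++|W|$, we get, for $p_0$ at least $\kappa$ and the growth exponents of $h$ and $f(\cdot,\cdot,0,0)$,
\[
\|Y_s\|_2\le C\big(\beta+(1+|x|)^{p_0}\big)+C\int_s^T\|Y_r\|_2\,dr .
\]
Gronwall's lemma and $Y_t=u^n(t,x)$ give \eqref{apriori}.
\end{proof}

After enlarging $\kappa$ we may take $\beta=0$. Then \eqref{mom} and Lemma \ref{energy} give, for each $R>0$,
\begin{equation}\label{unif}
\|Y^i\|_{\cS^2}+\|Z^i\|_{\cH^2}+\|K^i_T\|_2+\|F^i\|_{\cH^2}+\|G^i\|_{\cH^2}\le C_R
\quad\text{for all $n,i,t$ and }|x|\le R .
\end{equation}

The continuity proof of \cite{EH} rests on a bound for the number of switches. Here this number may blow up as $n\to\infty$, and the next estimate takes its place. For a process $U$ we write $\osc_\delta U=\sup_{|r-s|\le\delta}|U_r-U_s|$.

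\begin{pro}\label{modulus}
For each $R>0$, the quantity $\varepsilon_R(\delta):=\sup\{\|\osc_\delta K^i\|_2:\ n\ge1,\ i\in\cI,\ t\le T,\ |x|\le R\}$ tends to $0$ as $\delta\to0$.
\end{pro}
\begin{proof}
Put $U=Y-W$ and $c^{jj'}=g^n_{jj'}(\xi)+W^j-W^{j'}$. Then
\begin{equation}\label{cpos}
c^{jj'}\ge0\qquad\text{and}\qquad c^{jj'}\ge U^{j'}-U^j .
\end{equation}
Let $t\le s\le r\le(s+\delta)\wedge T$, and follow the strategy of Proposition \ref{verif}$(i)$ for the costs $g^n$, starting from $i$ at time $s$. Identity \eqref{along} also holds for $(W,G,A,\zeta)$. Subtracting the two identities and using $dA\ge0$, we obtain
\begin{equation}\label{Uineq}
U^i_s\le E\Big[U^{a(r)}_r-\sum_{l\ge1,\,\tau_l<r}c^{a_{l-1}a_l}_{\tau_l}+\int_s^r\big(F^{a(v)}_v-G^{a(v)}_v\big)dv\ \Big|\ \cF_s\Big].
\end{equation}

We bound the sum from below, path by path. The successive modes form a walk from $i$ to $a(r)$. Erasing its loops leaves a chain from $i$ to $a(r)$ made of at most $m-1$ of the original transitions. The erased terms are non-negative by \eqref{cpos}. In each remaining term we replace $\tau_l$ by $r$ and use the second inequality of \eqref{cpos}. The result telescopes, and
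\[
\sum_{l\ge1,\,\tau_l<r}c^{a_{l-1}a_l}_{\tau_l}\ge U^{a(r)}_r-U^i_r-(m-1)\max_{j\ne j'}\osc_\delta c^{jj'} .
\]
The erased walk is not used as a strategy, so it need not be adapted. Insert this in \eqref{Uineq}, and use $E[K^i_r-K^i_s|\cF_s]=Y^i_s-E[Y^i_r+\int_s^rF^i_vdv|\cF_s]$. This yields
\begin{equation}\label{condK}
E[K^i_r-K^i_s|\cF_s]\le E[\Theta|\cF_s],
\end{equation}
where
\[
\Theta=\osc_\delta W+m\max_{j\ne j'}\osc_\delta c^{jj'}+2\sqrt\delta\sum_j\Big(\int_0^T(|F^j_v|+|G^j_v|)^2dv\Big)^{1/2}.
\]
The functions $w$ and $g^n_{jj'}$ are equicontinuous on compact sets by \eqref{gn}, and they have uniform polynomial growth. Together with \eqref{mom}, tightness and \eqref{unif}, this shows that $\|\Theta\|_2\to0$ as $\delta\to0$, uniformly in $n$, $t$ and $|x|\le R$.

For fixed $r$, both sides of \eqref{condK} have continuous versions in $s$, so the inequality holds for all admissible $s$ simultaneously. With $\Theta^*=\sup_vE[\Theta|\cF_v]$, optional projection gives
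\[
E(K^i_r-K^i_s)^2=2E\int_s^r(K^i_r-K^i_v)\,dK^i_v=2E\int_s^rE[K^i_r-K^i_v|\cF_v]\,dK^i_v\le2E[\Theta^*(K^i_r-K^i_s)].
\]
Cut $[t,T]$ into consecutive intervals of length $\delta$, the last one possibly shorter. Then $\osc_\delta K^i$ is at most twice the largest increment of $K^i$ over these intervals. Summing over them and using Doob's inequality, we find
\[
E(\osc_\delta K^i)^2\le8E[\Theta^*K^i_T]\le16\|\Theta\|_2\|K^i_T\|_2 .
\]
The claim follows from \eqref{unif}.
\end{proof}

\subsection{Passage to the limit}

We come to the first main result.

\begin{theo}\label{exist}
Assume {\rm(S)}. System \eqref{sys} has a solution if and only if {\rm(M)} holds. In that case a subsequence of $(u^n)$ converges locally uniformly on $Q$ to a solution, which therefore satisfies the bound \eqref{apriori}.
\end{theo}
\begin{proof}
If $v$ is a solution, then $f_i(t,x,v,z)\ge-|f_i(t,x,0,0)|-L|v|-L|z|$, so (M) holds with $w=v$ and $\kappa$ large. Conversely, assume (M).
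\medskip

\noindent\emph{Step 1: convergence on $\cO$.}
By \eqref{rbsde}, \eqref{unif} and Proposition \ref{modulus}, for $|x|\le R$ and $0\le r-t\le\delta$,
\[
|u^n_i(t,x)-Eu^n_i(r,X^{tx}_r)|\le C_R\sqrt\delta+\varepsilon_R(\delta).
\]
Let $(t_0,x_0)\in\cO$ with $|x_0|<R$, let $\delta$ be small and let $r=t_0+\delta/2$. Denote the law of $X^{tx}_r$ by $\nu^{tx}$. By the Cauchy--Schwarz inequality, \eqref{mom} and \eqref{apriori},
\[
|Eu^n_i(r,X^{tx}_r)-Eu^n_i(r,X^{t_0x_0}_r)|\le C_R\|\nu^{tx}-\nu^{t_0x_0}\|_{TV}^{1/2}.
\]
Letting $(t,x)\to(t_0,x_0)$ and then $\delta\to0$ shows that $(u^n)$ is equicontinuous at $(t_0,x_0)$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on the compact subsets of $\cO$. From now on $n$ and $n'$ belong to this subsequence.
\medskip

\noindent\emph{Step 2: the reflection does not concentrate near $\Lambda_0:=\Lambda\setminus\cO$.}
With the convention $\dist(\cdot,\emptyset)=\infty$, put
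\[
\rho(t,x)=\min\Big\{\dist((t,x),\Lambda_0),\frac1{1+|x|}\Big\},\qquad Q_\delta=\{\rho\ge\delta\},\qquad\theta_\delta=\min\{1,(2-\rho/\delta)^+\}.
\]
The set $Q_\delta$ is compact and disjoint from the closed set $\Lambda_0$. The function $\theta_\delta$ is continuous, equals $1$ outside $Q_\delta$, and decreases to $\ind_{\Lambda_0}$ as $\delta\downarrow0$. We claim that
\begin{equation}\label{gamma}
\gamma_R(\delta):=\sup_{n,\,i,\,t,\,|x|\le R}\Big\|\int_0^T\theta_\delta(\xi^{tx}_s)\,dK^i_s\Big\|_{3/2}\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}

If not, there are $c>0$ and parameters $(n_l,i_l,t_l,x_l)$ for which the norm with $\delta=1/l$ is at least $c$. Call the corresponding processes $(\xi^{(l)},K^{(l)})$. By \eqref{mom} and Proposition \ref{modulus}, their laws are tight on the space of continuous paths. Along a subsequence, $(t_l,x_l)\to(t,x)$ and $(\xi^{(l)},K^{(l)})$ converges in law to a pair $(\hat\xi,\hat K)$. Here $\hat\xi$ has the law of $\xi^{tx}$. The process $\hat K$ is \emph{continuous}, non-decreasing and zero on $[0,t]$, and $\hat K_T\in L^2$.

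For fixed $\delta$, the functional $\int_0^T\theta_\delta(\xi)dK$ is continuous, for the uniform topology, on pairs of continuous paths with $K$ non-decreasing. By \eqref{unif} its values along our sequence are bounded in $L^2$. Hence their $L^{3/2}$ norms converge, and $\|\int_0^T\theta_\delta(\hat\xi)d\hat K\|_{3/2}\ge c$ for every $\delta$. By dominated convergence, $\|\int_t^T\ind_{\Lambda_0}(\hat\xi)d\hat K\|_{3/2}\ge c$. But this integral vanishes, because $\Lambda_0$ is semipolar and $d\hat K$ has no atoms. This proves \eqref{gamma}.
\medskip

\noindent\emph{Step 3: a function satisfying the constraints strictly.}
Fix $\delta$. The compact set $Q_\delta\cap\Lambda$ lies in $\cO$. Choose a relatively open set $\mathcal U\supset Q_\delta\cap\Lambda$ whose closure is a compact subset of $\cO$. On the compact set $Q'=Q_\delta\setminus\mathcal U$ all loops have positive cost. We claim that there are $c>0$ and a smooth compactly supported $\varphi:Q\to\R^m$ such that
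\begin{equation}\label{strict}
\varphi_i-\varphi_j+g_{ij}\ge c\quad\text{on }Q',\qquad i\ne j .
\end{equation}
At a given point of $Q'$, choose $\epsilon>0$ so that all loops have non-negative cost for $g_{ij}-\epsilon$. Let $-y_i$ be the least total cost, for $g-\epsilon$, of a finite walk starting at $i$, the empty walk included. It is finite, and $y_i-y_j+g_{ij}\ge\epsilon$. The constant vector $y$ satisfies the same inequalities with $\epsilon/2$ near the point. As the inequalities are convex in $y$, a finite partition of unity gives \eqref{strict}.
\medskip

\noindent\emph{Step 4: convergence on $Q$.}
Let $\lambda\in(0,1)$. Take $n,n'$ so large that $g^n_{ij}$ and $g^{n'}_{ij}$ are at most $g_{ij}+\lambda c$ on $Q'$. Put $e_{nn'}=\sup_{\mathcal U}|u^n-u^{n'}|$, suprema over the empty set being $0$. Fix $(t,x)$ with $|x|\le R$, and mark with a prime the processes attached to $u^{n'}$ and the same point $(t,x)$. Define
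\[
D^i=Y^i-(1-\lambda)Y'^i-\lambda\varphi_i(\xi)\quad(i\in\cI),\qquad
D^0\equiv e_{nn'}+\lambda\sup_{\mathcal U}(|u^{n'}|+|\varphi|).
\]
(A perturbation of this type, with $\varphi=0$, appears in the uniqueness proof of \cite{EH}.) Let $\iota$ be the least maximizer in $\{0,\dots,m\}$.

If $\xi_s\in\mathcal U$, then $\iota_s=0$. If $\xi_s\in Q'$ and $\iota_s=i\ge1$, then for each $j\in\cI\setminus\{i\}$, with all functions evaluated at $\xi_s$,
\begin{align*}
Y^i_s-Y^j_s&\ge(1-\lambda)(Y'^i_s-Y'^j_s)+\lambda(\varphi_i-\varphi_j)
\ge-(1-\lambda)g^{n'}_{ij}-\lambda g_{ij}+\lambda c\\
&\ge-g^{n'}_{ij}+\lambda c\ge-g_{ij}>-g^n_{ij}.
\end{align*}
So $dK^i$ does not charge such times. It follows that $\int_0^T\ind_{\{\iota=i\}}dK^i\le\int_0^T\theta_\delta(\xi)dK^i$.

For $i\geq1$, the process $D^i$ has the form required in Lemma \ref{maxp}, with $R^i=K^i$, $S^i=(1-\lambda)K'^i$ and, on $[t,T]$,
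\[
c^i=F^i-(1-\lambda)F'^i+\lambda\cL\varphi_i(\xi),\qquad\eta^i=Z^i-(1-\lambda)Z'^i-\lambda(\sigma^*D_x\varphi_i)(\xi).
\]
By (H2) we may take $\alpha=L|Y-Y'|+\lambda\sum_i(|F'^i|+L|Z'^i|+C_\varphi)$, where $C_\varphi$ bounds $|\cL\varphi_i|+L|\sigma^*D_x\varphi_i|$. Moreover
\[
D_T^+\le D^0+\lambda(|h(X^{tx}_T)|+\sup|\varphi|),\qquad Y^i-Y'^i\le D+\lambda(|Y'|+\sup|\varphi|).
\]
Apply Lemma \ref{maxp} with $q=3/2$, use \eqref{unif}, and then exchange $n$ and $n'$. This gives
\[
\|Y_s-Y'_s\|_{3/2}\le C\int_s^T\|Y_r-Y'_r\|_{3/2}\,dr+C\big(e_{nn'}+\gamma_R(\delta)\big)+C_{R,\delta}\lambda,
\]
with $C=C(L,T,m)$ and with $C_{R,\delta}$ independent of $n,n',\lambda,t,x$. By Gronwall's lemma and Step 1,
\[
\limsup_{n,n'\to\infty}\ \sup_{t\le T,\,|x|\le R}|u^n(t,x)-u^{n'}(t,x)|\le C\gamma_R(\delta)+C_{R,\delta}\lambda .
\]
Let $\lambda\to0$ and then $\delta\to0$. By \eqref{gamma}, the subsequence converges locally uniformly on $Q$. Its limit belongs to $\cC^m$ by \eqref{apriori}. Since $g^n\to g$ locally uniformly, the stability of viscosity solutions \cite[Section 6]{CIL} shows that the limit solves \eqref{sys}.
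\end{proof}

\section{Uniqueness of the solution}

Uniqueness for semipolar $\Lambda$ will follow from Proposition \ref{ubsde}. For the converse we need a non-zero continuous potential carried by $\Lambda$. That non-semipolar sets carry such potentials is a classical principle \cite{BH,De}. We give a direct construction, since our diffusion regularizes only on $\cO$.

\begin{lem}\label{pot}
Let $\Gamma\subset\cO$ be compact and not semipolar. There is a continuous $\pi:Q\to[0,1]$, not identically zero, such that $\pi(T,\cdot)=0$ and $\cL\pi=0$ in the viscosity sense in $((0,T)\times\R^k)\setminus\Gamma$.
\end{lem}
\begin{proof}
Choose $(t_0,x_0)$ from which $\Gamma$ is visited uncountably often with positive probability. Let $\mathbb A\subset C([0,T])$ be the closed set of non-decreasing functions $\mu$ with $\mu(0)=\mu(t_0)=0$ and $\mu(T)=1$. The set
\[
\Big\{(\omega,\mu)\in C([0,T];\R^k)\times\mathbb A:\ \int_0^T\dist((s,\omega_s),\Gamma)\,d\mu(s)=0\Big\}
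\]
is closed. A compact subset of $\R$ is uncountable exactly when it carries an atomless probability. So the projection of this set consists of the paths that visit $\Gamma$ uncountably often during $[t_0,T]$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a universally measurable selection $\omega\mapsto\mu_\omega$ on the projection. Finite Borel measures on $\mathbb A$ are tight. Hence there is a compact $\mathbb A_0\subset\mathbb A$ such that, with positive probability, $\mu_{X^{t_0x_0}}$ is defined and lies in $\mathbb A_0$. Let $\varpi$ be a common modulus of continuity of the elements of $\mathbb A_0$.

For $s\le r$ define
\[
H(s,r,\omega)=\sup_{\mu\in\mathbb A_0}\int_s^r\ind_\Gamma(v,\omega_v)\,d\mu(v),\qquad\pi(t,x)=E\,H(t,T,X^{tx}).
\]
The integral is a decreasing limit of continuous functions of $(s,r,\omega,\mu)$, and $\mathbb A_0$ is compact. So $H$ is upper semicontinuous, and by \eqref{mom} so is $\pi$. We have $0\le H(s,r,\cdot)\le1\wedge\varpi(r-s)$ and $\pi(t_0,x_0)>0$. For a stopping time $\tau$ with values in $[t,T]$,
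\[
H(\tau,T,\cdot)\le H(t,T,\cdot)\le H(t,\tau,\cdot)+H(\tau,T,\cdot).
\]
The strong Markov property therefore gives
\begin{equation}\label{mean}
0\le\pi(t,x)-E\,\pi(\tau,X^{tx}_\tau)\le E\,H(t,\tau,X^{tx}).
\end{equation}

We check continuity at three kinds of points. First, $\pi(t,x)\le\varpi(T-t)$, so $\pi$ is zero and continuous at the points of $\{T\}\times\R^k$.

Next let $(t_1,x_1)\in\cO$ and $r\in(t_1,T]$. By \eqref{mean}, $\pi(t,x)$ is within $\varpi(r-t)$ of $E\pi(r,X^{tx}_r)$, which is continuous at $(t_1,x_1)$. Letting $r\downarrow t_1$ proves that $\pi$ is continuous at $(t_1,x_1)$.

Finally let $(t_1,x_1)\notin\cO$. Take $\epsilon>0$ such that $\Gamma_\epsilon=\{\dist(\cdot,\Gamma)\le\epsilon\}\subset\cO$, and put $\tau=\inf\{s:\xi^{t_1x_1}_s\in\Gamma_\epsilon\}\wedge T$. Applying \eqref{mean} to $\tau\vee t$ gives
\[
0\le\pi(t,x)-E\,\pi(\xi^{tx}_\tau)\le P\big[\sup_s|\xi^{tx}_s-\xi^{t_1x_1}_s|\ge\epsilon\big].
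\]
The point $\xi^{t_1x_1}_\tau$ lies in $\cO\cup(\{T\}\times\R^k)$, so it is a continuity point of $\pi$. By \eqref{mom}, $\pi(t,x)\to E\pi(\xi^{t_1x_1}_\tau)=\pi(t_1,x_1)$ as $(t,x)\to(t_1,x_1)$.

If $(t,x)\notin\Gamma$ and $\tau$ does not exceed the exit time from a small ball around $(t,x)$, the right side of \eqref{mean} is zero. It\^o's formula for test functions then gives $\cL\pi=0$ in the viscosity sense.
\end{proof}

Here is the second main result.

\begin{theo}\label{uniq}
\begin{itemize}
\item[$(i)$] If $\Lambda$ is semipolar, system \eqref{sys} has at most one solution.
\item[$(ii)$] If {\rm(S)} and {\rm(M)} hold and $\Lambda$ is not semipolar, it has infinitely many solutions.
\end{itemize}
Hence, under {\rm(S)}, system \eqref{sys} has exactly one solution if and only if {\rm(M)} holds and $\Lambda$ is semipolar.
\end{theo}
\begin{proof}
Part $(i)$ follows from Propositions \ref{rep}$(i)$ and \ref{ubsde}, applied at every $(t,x)$. The last assertion follows from $(i)$, $(ii)$ and Theorem \ref{exist}. To prove $(ii)$ we force one component above an additional obstacle, which is large at one point and is a subsolution away from $\Lambda$.
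\medskip

\noindent\emph{Step 1: a subsolution.}
The set $\Lambda\cap\cO$ is a countable union of compact sets, on each of which some fixed loop has zero cost. By (S), one of them, say $\Gamma$, is not semipolar. Relabel the modes so that its loop contains mode $1$. If $v_i\ge\cM_iv$ for all $i$, the non-negative numbers $v_i-v_j+g_{ij}$ along this loop add up to zero on $\Gamma$. Therefore
\begin{equation}\label{tight}
v_1=\cM_1v\quad\text{on }\Gamma .
\end{equation}

Let $\pi$ be given by Lemma \ref{pot} and put $q=\pi^2$. Suppose that $\phi\in C^{1,2}$ touches $q$ from above at a point of $((0,T)\times\R^k)\setminus\Gamma$. Then, at that point,
\begin{equation}\label{qsub}
-\cL\phi+L|\sigma^*D_x\phi|\le L^2q .
\end{equation}
Indeed, if $q=0$ there, then $\phi$ has a local minimum, so $D_x\phi=0$ and $\cL\phi\ge0$. Otherwise $\phi_0=\sqrt\phi$ touches $\pi$ from above, so $\cL\phi_0\ge0$. Then $\cL\phi\ge|\sigma^*D_x\phi_0|^2$, while $L|\sigma^*D_x\phi|=2L\pi|\sigma^*D_x\phi_0|\le|\sigma^*D_x\phi_0|^2+L^2q$.
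\medskip

\noindent\emph{Step 2: the additional obstacle.}
Take $w,\kappa$ as in (M), with $|w|\le\kappa(1+|x|)^\kappa$. Add a mode $0$ with $f_0=0$ and $h_0=0$; the other drivers do not depend on $y_0$. Let $C_0,p_0$ be the constants of Proposition \ref{bound} for these $m+1$ drivers and terminal values and this $\kappa$. They are fixed before the new costs are chosen. Put $N=L^2+LC_0$.

Let $\bar q(t)=\sup\{q(s,x):s\ge t,\ x\in\R^k\}$. If $q(t,x)\le N\int_t^T\bar q$ held on $Q$, we would have $\bar q(t)\le N\int_t^T\bar q$, and Gronwall's lemma would give $q\equiv0$. So this inequality fails at some point $(t^*,x^*)$. Extend $\bar q$ by $\bar q(0)$ for $t<0$ and mollify it, averaging over a short interval to the left of $t$. We obtain a smooth non-increasing $\beta\ge\bar q$ such that
\[
c^*:=q(t^*,x^*)-N\int_{t^*}^T\beta(s)\,ds>0 .
\]
Next let $\Phi(t,x)=c_1e^{c_2(T-t)}(1+|x|^2)^p$. Since $b$ and $\sigma$ have linear growth, we can choose $p$, then $c_2$ and $c_1$, so that
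\begin{equation}\label{Phi}
\cL\Phi+L|\sigma^*D_x\Phi|\le-\Phi,\qquad\Phi\ge|w|+|h|+|f_1(\cdot,\cdot,0,0)|+LC_0(1+|x|)^{p_0}.
\end{equation}
For $\lambda>0$ the additional obstacle is
\[
o(t,x)=\lambda\Big(q(t,x)-N\int_t^T\beta(s)\,ds\Big)-\Phi(t,x).
\]

\noindent\emph{Step 3: the enlarged system.}
Keep the costs between the modes of $\cI$, and set
\[
g_{10}=-o,\qquad g_{i0}=\Pi\ \ (i\ge2),\qquad g_{0j}=\Pi\ \ (j\ge1),
\]
where $\Pi=1+\Phi+\lambda\beta(0)+2C_0\big(\lambda\beta(0)+(1+|x|)^{p_0}\big)$. Hypothesis (H3) holds, because $o(T,\cdot)=-\Phi(T,\cdot)\le h_1$ and $|h|<\Pi$.

Put $\hat w_0=0$ and $\hat w_i=w_i+\lambda\beta(t)$ for $i\geq1$. Then $\hat w_1\ge\lambda\beta-\Phi\ge o$, and the constraints with cost $\Pi$ hold strictly. Since $\beta'\le0$, the function $\hat w$ satisfies (M) for the enlarged system with the same $\kappa$. A loop through $0$ contains a transition of cost $\Pi$, for which the constraint on $\hat w$ is strict, so its total cost is positive. Hence $\Lambda$ is unchanged and (S) still holds.

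For $s\ge t$ we have $|\hat w(s,y)|\le\lambda\beta(t)+\kappa(1+|y|)^\kappa$. Theorem \ref{exist} thus gives a solution $(v_0,\dots,v_m)$ of the enlarged system with
\begin{equation}\label{vb}
|v_i(t,x)|\le C_0\big(\lambda\beta(t)+(1+|x|)^{p_0}\big),\qquad0\le i\le m .
\end{equation}
By \eqref{vb}, no constraint with cost $\Pi$ is ever active. In particular $v_0$ stays strictly above its obstacle, so $K^0=0$ in Proposition \ref{rep}$(i)$ and $v_0=0$. Consequently $v_1\ge o$.
\medskip

\noindent\emph{Step 4: $v=(v_1,\dots,v_m)$ solves \eqref{sys}.}
Here $\cM_i$ refers to the original modes. All the requirements of Definition 1 are inherited from the enlarged system, except for the subsolution inequality for $v_1$ at a point where $v_1=o>\cM_1v$. By \eqref{tight}, such a point is not in $\Gamma$. Let $\chi$ touch $v_1$ from above there. Then $\chi$ also touches $o$ from above, so $\phi=(\chi+\Phi)/\lambda+N\int_t^T\beta$ touches $q$ from above. By (H2), \eqref{qsub}, \eqref{Phi}, \eqref{vb} and $q\le\beta$,
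\begin{align*}
-\cL\chi-f_1(t,x,v,\sigma^*D_x\chi)
&\le\lambda\big(-\cL\phi+L|\sigma^*D_x\phi|\big)-\lambda N\beta+\cL\Phi+L|\sigma^*D_x\Phi|\\
&\qquad+|f_1(t,x,0,0)|+L|v|\\
&\le\lambda\beta\,(L^2-N+LC_0)-\Phi+|f_1(t,x,0,0)|+LC_0(1+|x|)^{p_0}\le0 .
\end{align*}
So for every $\lambda>0$ there is a solution of \eqref{sys} with $v_1(t^*,x^*)\ge\lambda c^*-\Phi(t^*,x^*)$. Neither $c^*$ nor $\Phi$ depends on $\lambda$, so there are infinitely many solutions.
\end{proof}

The next two examples show that (S) cannot be removed from Theorem \ref{exist} or from Theorem \ref{uniq}$(ii)$. In both, $m=2$, $h=0$ and the costs are non-negative, so (M) holds. All the assumptions of \cite{EH} are satisfied except the positive lower bound on the costs.

\begin{exa}[no continuous solution]
Let $k=2$, $d=1$, $b=0$, $\sigma=(1,0)^*$, $f_1=x_1$, $f_2=-x_1$ and
\[
g_{12}=g_{21}=2T(|x_1|-x_2^+)^++x_2^2 .
\]
Then $\Lambda=[0,T]\times\{(0,0)\}$. Suppose that $v$ is a solution, and let $0<\epsilon<1$.

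Starting at time $0$ from $(0,-\epsilon)$, the process never visits $\Lambda$. The pair $Y^1_s=-Y^2_s=(T-s)B_s$ solves \eqref{rbsde} with $K=0$. By Propositions \ref{ubsde} and \ref{rep}, $v_1(0,(0,-\epsilon))=0$.

Starting from $(0,\epsilon)$ in mode $1$, switch to mode $2$ when $B$ reaches $-\epsilon$, back to mode $1$ when it next reaches $\epsilon$, and so on. The profit rate is at least $|B_s|-2\epsilon$, and each switch costs $\epsilon^2$. By Doob's upcrossing inequality, the expected number of switches is at most $C/\epsilon$. Keep the first $N$ switches, use Propositions \ref{verif}$(ii)$ and \ref{rep}, and let $N\to\infty$. This gives
\[
v_1(0,(0,\epsilon))\ge E\int_0^T|B_s|\,ds-C'\epsilon .
\]
Letting $\epsilon\to0$ contradicts the continuity of $v_1$.
\end{exa}

\begin{exa}[uniqueness although $\Lambda$ is not semipolar]
Let $k=1$, $b=\sigma=0$, $f=0$ and $g_{12}=g_{21}=|x|$. The set $\Lambda=[0,T]\times\{0\}$ is not semipolar, and $v=0$ is a solution. By Propositions \ref{ubsde} and \ref{rep}, every solution vanishes for $x\ne0$, hence everywhere.
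\end{exa}

For Brownian motion the criterion of Theorem \ref{uniq} becomes a capacity condition.

\begin{cor}
Let $\mathcal A=\frac12\Delta$, and let the costs be non-negative and independent of $t$, so that $\Lambda=[0,T]\times\Lambda'$. Then \eqref{sys} has a solution. It is unique if and only if $\Lambda'$ is polar for Brownian motion, that is, empty if $k=1$, of zero logarithmic capacity if $k=2$, and of zero Newtonian capacity if $k\ge3$.
\end{cor}
\begin{proof}
Conditions (M) and (S) hold by Remarks 1 and \ref{remS}. If $\Lambda'$ is polar, it is not visited after the initial time, so $\Lambda$ is semipolar. Otherwise, from a suitable point, it is visited during $(0,T)$ with positive probability. The points of $\Lambda'$ that are irregular for $\Lambda'$ form a polar set \cite{PS}. The strong Markov property, applied at the first visit after each positive rational time, then shows that almost surely no positive visit time is isolated. The set of visit times is closed, so it is uncountable in $(0,T)$ as soon as it meets $(0,T)$. Thus $\Lambda$ is not semipolar. Now apply Theorems \ref{exist} and \ref{uniq}.
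\end{proof}

We conclude by identifying the value of the switching problem, whether or not uniqueness holds.

\begin{cor}
Assume {\rm(S)}, {\rm(M)} and $f_i=\psi_i(t,x)$. The value function $V$ of \eqref{value} is continuous, has polynomial growth, and is the smallest solution of \eqref{sys}. It is the only solution if and only if $\Lambda$ is semipolar.
\end{cor}
\begin{proof}
By Propositions \ref{verif} and \ref{rep}, $V\le v$ for every solution $v$, and $u^n$ is the value function for the costs $g^n\ge g$. Hence $u^n\le V$, and the solution constructed in Theorem \ref{exist} equals $V$. The last assertion follows from Theorem \ref{uniq}.
\end{proof}

\end{document}
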